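\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newcommand{\cost}{\operatorname{cost}}

\title{Sharp bounds for sparse spanning $k$-strong oriented subdigraphs of split digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Jackson and Thomassen says that every $2k$-strong digraph has a $k$-strong orientation. Zhou, Bang-Jensen and Yan showed that a $k$-strong split digraph $D=(V_1,V_2;A)$ of order $n$ with minimum semi-degree at least $26k+15$ has a spanning $k$-strong oriented subdigraph with at most $kn+k|V_1|+98k^2+38k+3$ arcs, and asked for the optimal semi-degree. We prove that, for all sufficiently large $k$, semi-degree $2k$ and $kn+k|V_1|+(\frac12+o(1))k^2$ arcs suffice. Both the value $2k$ and the constant $\frac12$ are best possible. In particular, the Jackson--Thomassen conjecture holds for split digraphs, and so for semicomplete digraphs, when $k$ is large. For every $k$ we give a polynomial construction with $kn+k|V_1|+2k^2+93k$ arcs that needs semi-degree only $\max\{2,4k-4\}$.
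\end{abstract}

\section{Introduction}

A digraph is \textbf{oriented} if it has no 2-cycle. Keeping exactly one arc of each 2-cycle of a digraph $D$, together with all other arcs, gives an \textbf{orientation} of $D$. A digraph on more than $k$ vertices is \textbf{$k$-strong} if it stays strongly connected whenever fewer than $k$ vertices are removed. We study when a $k$-strong digraph has a $k$-strong orientation, and how few arcs of that orientation are needed.

\begin{conjecture}[Jackson and Thomassen \cite{Tho89}]\label{conj}
Every $2k$-strong digraph has a $k$-strong orientation.
\end{conjecture}

The case $k=1$ is due to Boesch and Tindell \cite{BT}. For general digraphs no connectivity is known to suffice even when $k=2$. For symmetric digraphs, Thomassen \cite{Tho15} settled $k=2$, and connectivity $O(k^2)$ suffices in general \cite{GJKV,BBY}. A digraph is \textbf{semicomplete} if any two vertices are adjacent. Guo \cite{Guo} showed that connectivity $3k-2$ suffices for this class when $k\ge2$, and this has remained the best bound for general $k$. Linear bounds for some related classes appear in \cite{ZBZY}, and sharp conditions for digraphs with degrees linear in the order appear in \cite{BW}.

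For the second question, let $g(k)$ be the least integer such that every $k$-strong tournament of order $n$ has a spanning $k$-strong subdigraph with at most $kn+g(k)$ arcs. Examples of Bang-Jensen, Huang and Yeo \cite{BHY} give $g(k)\ge\binom k2$. Kang, Kim, Kim and Suh \cite{KKKS} proved $g(k)=O(k^2\log k)$, and Kang \cite{Kang} proved $g(k)\le800k^2$.

A \textbf{split digraph} $D=(V_1,V_2;A)$ has a vertex partition in which $V_1$ is independent and $D[V_2]$ is semicomplete. We allow $V_1=\emptyset$. Zhou, Bang-Jensen and Yan \cite{ZBY} treated both questions for this class. They showed that if $D$ is $k$-strong with minimum semi-degree $\delta^0(D)\ge26k+15$, then a spanning $k$-strong oriented subdigraph with at most $kn+k|V_1|+98k^2+38k+3$ arcs can be found in polynomial time. Their Problem~1 asks for the optimal semi-degree. Our main result answers this for large $k$ and also determines the quadratic term.

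\begin{theorem}\label{main}
There is a constant $k_0$ such that the following holds for $k\ge k_0$. Every $k$-strong split digraph $D=(V_1,V_2;A)$ of order $n$ with $\delta^0(D)\ge2k$ has a spanning $k$-strong oriented subdigraph with at most
\[
kn+k|V_1|+\tfrac12k^2+O(k^{9/5})
\]
arcs.
\end{theorem}

The implied constant is absolute and $n$ is arbitrary. The value $2k$ cannot be lowered, and $kn+k|V_1|+\binom k2$ arcs may be needed however large the semi-degree is (Section~\ref{sec:rem}). We do not reach $2k$ when $3\le k<k_0$, but the next theorem improves both bounds of \cite{ZBY} for every $k$.

\begin{theorem}\label{allk}
For every $k\ge1$, every $k$-strong split digraph $D=(V_1,V_2;A)$ of order $n$ with $\delta^0(D)\ge\max\{2,4k-4\}$ has a spanning $k$-strong oriented subdigraph with at most $kn+k|V_1|+2k^2+93k$ arcs. It can be found in polynomial time.
\end{theorem}

If $D$ is already oriented, both arc bounds hold with no degree condition (Theorem~\ref{sparse}). This gives the following.

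\begin{corollary}
Conjecture~\ref{conj} holds for split digraphs when $k\le2$ or $k\ge k_0$. Moreover, $g(k)=(\frac12+o(1))k^2$.
\end{corollary}

The proofs rest on uncrossing critical arcs in the manner of Mader \cite{Mader}. The idea of repairing a separation of a semicomplete digraph by reversing an arc is found in \cite{Guo,BJ98}. Random orientations with a count of sparse cuts were used for dense digraphs in \cite{BW}. For the arc bounds we first satisfy the degree requirements and then add critical arcs, as Cheriyan and Thurimella \cite{CT} do. We also use the combination of vertex orderings and minimal paths from \cite{KKKS}, and adapt a lemma of Benford and Montgomery \cite{BM}.

Section~2 fixes notation. In Section~3 we collect tools, construct the orientation, and then make it sparse. Section~4 contains the extremal examples and two problems.

\section{Notation}

Digraphs have no loops or parallel arcs. We identify a spanning subdigraph with its arc set, so $|H|$ is its number of arcs, and $e_H(X,Y)$ counts its arcs from $X$ to $Y$. We write $X\to Y$ if all arcs from $X$ to $Y$ are present. An arc is \textbf{single} if it lies in no 2-cycle. For a vertex set $X$ of a split digraph, put $\hat X=X\cap V_2$ and $\|X\|=|\hat X|$. The \textbf{dual} of a statement is obtained by reversing all arcs. We use duals freely.

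An arc \textbf{crosses} an ordered partition $(X,S,Y)$ of the vertex set $V$ if it goes from the \textbf{tail} $X$ to the \textbf{head} $Y$. By Menger's theorem, if $H$ is $k$-strong and $X,Y\ne\emptyset$, then
\begin{equation}\label{menger}
|S|+e_H(X,Y)\ge k.
\end{equation}
The partition is a \textbf{separation} if $X,Y\ne\emptyset$ and $|S|\le k-1$. A digraph on more than $k$ vertices is $k$-strong exactly when it crosses every separation. A separation is \textbf{wide} if $\|X\|,\|Y\|\ge k$.

We always write $\sigma=(X,S,Y)$, $\sigma'=(X',S',Y')$, and so on. Define the partitions
\[
\sigma\wedge\sigma'=(X\cap X',\,S_\wedge,\,Y\cup Y'),\qquad
\sigma\vee\sigma'=(X\cup X',\,S_\vee,\,Y\cap Y').
\]
Then $|S_\wedge|+|S_\vee|=|S|+|S'|$, and an arc crossing either of them crosses $\sigma$ or $\sigma'$.

An arc $e$ of a $k$-strong digraph $H$ is \textbf{critical} if $H-e$ is not $k$-strong. A \textbf{witness} of $e$ is a separation crossed by $e$ and by no other arc of $H$. An arc is critical exactly when it has a witness. Asymptotic notation refers to $k\to\infty$ and is uniform in $D$.

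\section{Orientations and sparse spanning subdigraphs}

\subsection{Preliminaries}

We use three known results.

\begin{theorem}[Mader \cite{Mader}]\label{mader}
In a $k$-strong digraph, consider the critical arcs $xy$ with $d^+(x)>k$ and $d^-(y)>k$. The bipartite graph with an edge $x^+y^-$ for each such arc is a forest.
\end{theorem}

\begin{theorem}[Frank and Gy\'arf\'as \cite{FG}]\label{fg}
Let $f\le f'$ be integer functions on the vertices of a graph. The graph has an orientation with $f\le d^-\le f'$ if and only if every vertex set $R$ meets at least $f(R)$ edges and spans at most $f'(R)$ edges.
\end{theorem}

\begin{lemma}[{\cite[Claims 3.2, 3.3 and the proof of Lemma 3.4]{KKKS}}]\label{kkks}
Let $c\ge0$, and take an oriented graph on $m$ vertices in which every vertex has at most $s$ non-neighbours. In polynomial time one can find an ordering, and a set of at least $cm-c^2-sc$ forward arcs with all in- and out-degrees at most $c$. In this ordering, all but the last $2c+s-1$ vertices have at least $c$ later out-neighbours, and all but the first $2c+s-1$ have at least $c$ earlier in-neighbours.
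\end{lemma}

The next lemma collects standard uncrossing facts.

\begin{lemma}\label{wit}
Let $H$ be $k$-strong.
\begin{itemize}
\item[(i)] The witnesses of a critical arc are closed under $\wedge$ and $\vee$. So there is one with least tail and one with least head, under inclusion.
\item[(ii)] If $\sigma,\sigma'$ are witnesses of $xy$ and $yx$, then no arc crosses $\sigma\wedge\sigma'$ or $\sigma\vee\sigma'$, and one of $X\cap X'$, $Y\cap Y'$ is empty.
\item[(iii)] If $\sigma,\sigma'$ are witnesses of distinct arcs $xz,x'z$ and $X\cap X'\ne\emptyset$, then $Y\cap Y'=\{z\}$ and $d^-_H(z)=k$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{menger} and $|S_\wedge|+|S_\vee|\le2k-2$. In (ii), note that neither $x$ nor $y$ lies in $X\cap X'$ or $Y\cap Y'$. In (iii) we have $x\notin X'$ and $x'\notin X$, so no arc crosses $\sigma\wedge\sigma'$. Hence $|S_\wedge|\ge k$ and $|S_\vee|\le k-2$. Every arc entering $(Y\cap Y')-z$ starts in $S_\vee+z$, so $(Y\cap Y')-z$ is empty. All in-neighbours of $z$ now lie in $S_\vee\cup\{x,x'\}$.
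\end{proof}

In a split digraph, if no arc inside $V_2$ crosses $\sigma$, then $\hat Y\to\hat X$. We use this without further mention.

\begin{lemma}\label{split}
Let $T$ be an oriented split digraph and let $\sigma,\sigma'$ be separations.
\begin{itemize}
\item[(i)] If $T[V_2]$ crosses neither of them, $\hat X\not\subseteq S'$ and $\hat X'\not\subseteq S$, then $\hat X\cap\hat X'\ne\emptyset$.
\item[(ii)] Let $\delta^0(T)\ge k$. Suppose that $T$ does not cross $\sigma$, or crosses it by just one arc, whose head lies in $V_2$ and has in-degree more than $k$. Then $\|Y\|\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, there are vertices in $\hat X\cap Y'$ and in $\hat X'\cap Y$, and the arc between them crosses $\sigma$ or $\sigma'$. For (ii), suppose $\|Y\|\le1$. Each vertex of $Y\cap V_1$ has $k$ in-neighbours in $\hat Y\cup S$. So $\hat Y=\{y\}$ for some $y$ with $y\to Y-y$. Then $d^-_T(y)\le k-1+e_T(X,Y)$, a contradiction.
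\end{proof}

\begin{lemma}\label{swap}
Let $D$ be a split digraph with $\delta^0(D)\ge2k$. Let $H\subseteq D$ be $k$-strong and contain an orientation of $D$. Let $\sigma$ be a witness of an arc $wy$ with $w\in V_1$.
\begin{itemize}
\item[(i)] If $\|Y\|\ge k$ and $d^+_H(w)>k$, then no arc from $w$ to $X$ is critical.
\item[(ii)] If $\sigma'$ is a witness of $yw$ and $Y\cap Y'=\emptyset$, then $\hat Y'\subseteq S$, and some $z\in X\cap X'$ has $zw\in D\setminus H$.
\item[(iii)] If $\sigma'$ is a witness of $yw$ and $X\cap X'=\emptyset$, then $\hat X\subseteq S'$, and some $z\in Y\cap Y'$ has $wz\in D\setminus H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\sigma'$ be a witness of $wz$, where $z\in X$. The dual of Lemma~\ref{wit}(iii) gives $Y\cap Y'=\emptyset$. As $\hat Y\to z$, the set $\hat Y$ also misses $X'$. So $\hat Y\subseteq S'$, which is impossible.

(ii) As $y\to\hat X$, the set $\hat X$ misses $Y'$, and so $\hat Y'\subseteq S$. Since $d^-_D(w)\ge2k$, there is an in-neighbour $z$ of $w$ in $D$ outside $S\cup S'\cup\{y\}$. Then $z\in X'$, so $zw\notin H$. Hence $wz\in H$, and so $z\in X$.

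Part (iii) is the dual of (ii).
\end{proof}

\subsection{Finding a $k$-strong orientation}

\begin{theorem}\label{orient}
A $k$-strong split digraph $D$ has a $k$-strong orientation if
\begin{itemize}
\item[(a)] $\delta^0(D)\ge\max\{2,4k-4\}$, in which case one can be found in polynomial time; or
\item[(b)] $\delta^0(D)\ge2k$ and $k$ is sufficiently large.
\end{itemize}
\end{theorem}

\textbf{Sketch of Proof.} Lemma~\ref{wide} shows that wide separations can always be repaired. Under (a), a balanced orientation crosses all other separations. Under (b), we choose most of the orientation at random. Every non-wide separation that it misses can be repaired at a small set $W_0\subseteq V_1$ (Lemmas~\ref{random} and~\ref{close}).

\medskip
In the next three lemmas, $k\ge2$ and $D$ is a $k$-strong split digraph with $\delta^0(D)\ge2k$.

\begin{lemma}\label{wide}
Let $T$ be an orientation of $D$ with $\delta^0(T)\ge k$, and let $W_0\subseteq V_1$. Let $T^*$ consist of $T$ and all arcs of $D$ incident with $W_0$. Suppose that
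\begin{itemize}
\item[(R1)] $T^*$ crosses every separation that is not wide;
\item[(R2)] whenever $F$ is a set of arcs of $D-W_0$ and $T^*+F$ is $k$-strong, one arc of every 2-cycle at $W_0$ can be deleted from $T^*+F$ so that it stays $k$-strong.
\end{itemize}
Then $D$ has a $k$-strong orientation.
\end{lemma}

\begin{proof}
Choose a minimal set $U\subseteq V_1\setminus W_0$ such that $T^*\cup D[V_2\cup U]$ is $k$-strong. Then choose a minimal set $F$ of arcs of $D[V_2\cup U]$ such that $H=T^*+F$ is $k$-strong. Every arc of $F$ has a witness, which is wide by (R1). By Lemma~\ref{split}(i), any two of these witnesses have intersecting tails and intersecting heads. By Lemma~\ref{wit}(iii), no two arcs of $F$ have the same head or the same tail.

For each $w\in U$, some separation $\sigma_w$ is not crossed by $T^*\cup D[V_2\cup(U-w)]$. It is a wide witness of an arc of $F$ at $w$.

\begin{claim}\label{c:two}
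If $\sigma_w=(X,S,Y)$ is a witness of $wy$, and $xw\in F$, then $x\in X$.
\end{claim}

\begin{proof}
Let $\sigma'$ be a witness of $xw$. Both $X\cap X'$ and $Y\cap Y'$ are nonempty. Only $wy$ can cross $\sigma_w\vee\sigma'$, so $|S_\vee|\ge k-1$ and $|S_\wedge|\le k-1$. Hence some arc crosses $\sigma_w\wedge\sigma'$. Since $w\notin X'$, this arc is $xw$.
\end{proof}

We now remove the 2-cycles of $H$, keeping the name $H$ for the current digraph. It will always be $k$-strong and contain an orientation of $D$. First apply (R2).

Next take the arcs $xy\in F$ inside $V_2$ in turn. So far arcs have only been deleted, so $xy$ still has its wide witness $\sigma$. Suppose that $yx$ has a witness $\sigma'$. As $\hat Y-y\to x$ and $y\to\hat X-x$, the set $\hat Y-y$ misses $X'$ and the set $\hat X-x$ misses $Y'$. By Lemma~\ref{wit}(ii) and duality, we may assume $Y\cap Y'=\emptyset$. Then $S'=\hat Y-y$. Consequently $\emptyset\ne\hat X-x\subseteq X\cap X'$ and $S_\wedge\subseteq S$. So $\sigma\wedge\sigma'$ is a separation that $H$ does not cross, a contradiction. Thus we can delete $yx$.

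Finally take the vertices $w\in U$ in turn. While treating $w$ we change only arcs at $w$, so every other $\sigma_{w'}$ that is still needed remains a witness. By duality, assume that $\sigma_w=(X,S,Y)$ is a witness of $wy$. If $F$ contains an arc $xw$, delete $wx$, using Claim~\ref{c:two} and Lemma~\ref{swap}(i). The only 2-cycle at $w$ is now $wyw$. If $yw$ is not critical, delete it.

Otherwise let $\sigma'$ be the witness of $yw$ with least tail. Since $y\to\hat X$ and $\|X\|\ge k$, we have $X\cap X'\neq\emptyset$, and so $Y\cap Y'=\emptyset$. Take $z$ from Lemma~\ref{swap}(ii) and replace $yw$ by $zw$. The new arc crosses every witness of $yw$, so $H$ stays $k$-strong. Now $\sigma'$ is a witness of $zw$, and the only 2-cycle at $w$ is $wzw$. If $d^+_H(w)>k$, delete $wz$ by Lemma~\ref{swap}(i).

Suppose that $d^+_H(w)=k$. At least $k$ vertices $s$ have $ws\in D\setminus H$. Each satisfies $sw\in H$ and $s\ne z$, so $s\notin X'$. Thus $d^-_H(w)>k$, and we can choose such an $s$ in $\hat Y'\subseteq S$. If $sw$ had a witness $\sigma''$, then $X'\cap X''=\emptyset$ by Lemma~\ref{wit}(iii), and $s\to\hat X'$ would give $\hat X'\subseteq S''$. But $\hat X'$ contains $(\hat X\cup\hat Y)\setminus S'$, which has more than $k$ vertices. So we may replace $sw$ by $ws$. As $s\in S$, the separation $\sigma_w$ is still a witness of $wy$, and Lemma~\ref{swap}(i) now lets us delete $wz$.
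\end{proof}

\begin{lemma}\label{random}
For large $k$ there are an orientation $T$ of $D$ with $\delta^0(T)\ge k$ and a set $W_0\subseteq V_1$ with $|W_0|\le k^{2/3}$ such that the following statement and its dual hold. If a separation $\sigma$ is crossed by at most $k^{3/4}$ arcs of $T$ and $2\le\|Y\|<k$, then
\begin{itemize}
\item[(T1)] $\|Y\|\ge0.99k$;
\item[(T2)] if $T$ does not cross $\sigma$, then $Y\cap W_0\ne\emptyset$;
\item[(T3)] if $\|X\|\ge2$, then $d^-_T(x)\ge1.04k$ for all $x\in\hat X$, and for each $w\in X\cap W_0$ at most $0.95k$ vertices $s\in S$ have $sw\in D\setminus T$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ell=\lceil\log^2k\rceil$. Let $L$ be the set of vertices of $V_2$ whose in-degree or out-degree in $D[V_2]$ is less than $10k$. Then $|L|\le40k$. For each $y\in L$ select $4k$ in-neighbours and $4k$ out-neighbours in $V_1$, taking all of them if there are fewer. Let $K$ consist of $L$ and the selected vertices, and put $V^*=V_2\cup K$. For each $v\in K$ fix a set $I(v)$ of $2k$ in-neighbours in $V^*$. Let $\Omega=K\cup\bigcup_{v\in K}I(v)$, so that $|\Omega|=O(k^3)$. Call $W\subseteq\Omega$ \textbf{$t$-close} if $|W\triangle I(v)|\le t$ for some $v\in K$. For $t\ge1$ there are $k^{O(t)}$ such sets.

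For $y\in L$, let $J(y)$ consist of $\ell^3$ vertices of $I(y)\cap V_1$, or all of them if there are fewer. Let $W_0$ be the set of vertices lying in at least $\sqrt k$ of the sets $J(y)$, or in at least $\sqrt k$ of their duals. Then $W_0\subseteq K\cap V_1$ and $|W_0|\le80\sqrt k\,\ell^3\le k^{2/3}$.

Define a random oriented subdigraph $G$ as follows. It contains all single arcs of $D$. Independently for each 2-cycle inside $V^*$, it contains one arc with probability $0.49$, the other with probability $0.49$, and neither with probability $0.02$. It contains no other arc. We show that $G$ has several properties with probability $1-o(1)$. Their duals follow in the same way.

At most $2t+1$ vertices of $D[V_2]$ have in-degree at most $t$. So Chernoff's inequality and a union bound give the following.
\begin{itemize}
\item[(G1)] Each $v\in V_2\setminus L$ has in-degree at least $3k$ in $G[V_2]$.
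\item[(G2)] Each $v\in L$ entered by at least $0.14k$ single arcs of $D$ has $d^-_G(v)\ge1.04k$.
\item[(G3)] Each $w\in V_1$ has at least $1.01k$ in-neighbours $x$ in $D$ with $wx\notin G$.
\item[(G4)] If $v,w\in K$ and $w$ forms 2-cycles with exactly $a$ vertices of $I(v)$, then at most $0.51a+k^{2/3}$ vertices $s\in I(v)$ have $sw\in D\setminus G$.
\end{itemize}

For $Z\subseteq K$ put $I(Z)=\bigcup_{v\in Z}I(v)$ and $I_G(Z)=\bigcup_{v\in Z}(I(v)\cap N^-_G(v))$. We also have:
\begin{itemize}
\item[(G5)] If $|Z|=2$, then $|I_G(Z)|\ge1.4k$. If $|Z|=\ell$, then $|I_G(Z)|\ge1.8k+0.1|I(Z)|-2\ell^2$.
\end{itemize}
For $|Z|=2$ the expectation is at least $2k(1-0.51^2)>1.47k$, and Chernoff's inequality applies to the vertices outside $Z$. For $|Z|=\ell$, give $x\in I(Z)$ weight $c_x=1$ if it lies in more than $\ell/10$ of the sets $I(v)$ with $v\in Z$, and weight $c_x=0.2$ otherwise. If $a$ and $b$ vertices have these two weights, then $a+b/10\ge2k$. So $\sum c_x\ge1.8k+0.1|I(Z)|$. The indicators $\xi_x$ of the events $x\in I_G(Z)$ are independent for $x\notin Z$. Since $e^{0.2}(0.51+0.49/e)<1$, both weights satisfy $\mathbb E e^{c_x-\xi_x}\le1+e\cdot0.51^{\ell/10}$. By Markov's inequality, $\sum_{x\notin Z}(c_x-\xi_x)>\ell^2$ has probability at most $2e^{-\ell^2}$. There are only $k^{O(\ell)}$ sets $Z$, so (G5) follows.

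\begin{claim}\label{c:close}
Let $\sigma$ be crossed by at most $t$ arcs of $G$, where $\ell^2\le t\le k^{3/4}$, and let $2\le\|Y\|<k$. Then $\hat Y\subseteq L$ and $|(\hat Y\cup S)\triangle I(v)|=O(t)$ for some $v\in K$. If $Y\cap K\cap V_1\ne\emptyset$, we can take $v\in V_1$. In particular, $\|Y\|=k-o(k)$.
\end{claim}

\begin{proof}
By (G1), $\hat Y\subseteq L$. So for $Z\subseteq Y\cap K$, all but $t$ vertices of $I_G(Z)$ lie in $(Y\cap K)\cup S$. The first part of (G5) now gives $|Y\cap K|\ge\ell$. Choose $Z\subseteq Y\cap K$ of size $\ell$ with as many vertices of $V_1$ as possible. Either $I(Z)\subseteq V_2$ or $Y\cap K\cap V_1\subseteq Z$. In both cases all but $t+\ell$ vertices of $I_G(Z)$ lie in $\hat Y\cup S$, a set of size less than $2k$. By (G5), $|I(Z)|\le2k+O(t)$ and $|I_G(Z)|\ge2k-2\ell^2$. Hence $\hat Y\cup S$, and each $I(v)$ with $v\in Z$, differs from $I(Z)$ in $O(t)$ vertices.
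\end{proof}

\begin{claim}\label{c:special}
With probability $1-o(1)$, every separation with $2\le\|Y\|<k$ that $G$ does not cross has $Y\cap W_0\ne\emptyset$.
\end{claim}

\begin{proof}
Fix an $\ell^3$-close set $W$ with $|W|\le2k-2$. For each $y\in W\cap L$ choose three vertices of $I(y)\setminus W$, called its \textbf{links}. If $|W\cap V_1|\le\ell^3-3$, we can and do choose them in $V_2\cup J(y)$. In this case, and only in this case, call the links in $V_1\setminus W_0$ \textbf{indirect}. For each indirect link $u$ fix two vertices of $I(u)\setminus W$. Say that $y$ is \textbf{reached} if it has a link $u$ such that $uy\in G$ and, if $u$ is indirect, $G$ has an arc to $u$ from one of its two fixed vertices.

Each link of $y$ succeeds independently with probability at least $0.49(1-0.51^2)>0.36$. So the expected number of unreached vertices is at most $2k\cdot0.64^3<0.6k$. A 2-cycle between $y$ and one of its links affects this number by at most one. The two 2-cycles fixed for an indirect link $u$ each affect it by at most the number $c_u$ of vertices with link $u$. Here $c_u<\sqrt k$ and $\sum c_u\le6k$. By the bounded differences inequality, fewer than $0.7k$ vertices are unreached, except with probability $e^{-\Omega(\sqrt k)}$. So we may assume this for all $W$.

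Suppose that $\sigma$ contradicts the claim, and take $W=(\hat Y\cup S)\cap\Omega$. By Claim~\ref{c:close}, $W$ is $\ell^3$-close and some $y\in\hat Y$ is reached, say through $u$. As $uy$ does not cross $\sigma$, we have $u\in Y\cap K\cap V_1$. Claim~\ref{c:close} then gives $|W\cap V_1|=O(\ell^2)$, so $u$ is indirect. Its two fixed vertices lie in $X$, so $G$ crosses $\sigma$, a contradiction.
\end{proof}

\begin{claim}\label{c:column}
With probability $1-o(1)$, for every $\sigma$ as in Claim~\ref{c:close} with $\|X\|\ge2$, each $x\in X\cap K$ satisfies $e_D(\{x\},\hat Y)\le0.85k$.
\end{claim}

\begin{proof}
Fix a $k^{0.8}$-close set $W$ with $|W|\le2k-2$ and $|V\setminus W|\ge0.99k$, and fix $x\in K\setminus W$. As $D$ is $k$-strong, Menger's theorem gives at least $0.99k-1$ disjoint arcs $uy$ from $V\setminus(W+x)$ to $W$. When $y\in L$, make $u$ the only link of $y$. If $u\notin V^*$, then $y$ has $4k$ selected in-neighbours. So we may change links greedily until all of them are distinct vertices of $V^*\setminus(W+x)$. Call every link in $V_1$ indirect, and define reached vertices as before.

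Count the unreached $y\in W\cap L$ with $xy\in D\setminus G$. This is a sum of independent indicators, with expectation at most
\[
0.51\bigl(2k-0.36(0.99k-1)\bigr)<0.84k.
\]
So it is at most $0.845k$, except with probability $e^{-\Omega(k)}$. We may assume this for all $W$ and $x$.

Given $\sigma$, take $W=(\hat Y\cup S)\cap\Omega$. By Claim~\ref{c:close} and its dual, this is one of the sets just considered. Every reached vertex of $\hat Y$ accounts for its own crossing arc of $G$ or its own vertex of $S\setminus\Omega$. So $o(k)$ vertices of $\hat Y$ are reached. Also $o(k)$ vertices $y\in\hat Y$ have $xy\in G$. The claim follows.
\end{proof}

\begin{claim}\label{c:flow}
With probability $1-o(1)$, $G$ extends to an orientation $T$ of $D$ with $\delta^0(T)\ge k$.
\end{claim}

\begin{proof}
Let $E$ be the graph of the 2-cycles with no arc in $G$. Apply Theorem~\ref{fg} to $E$, with $f=k-d^-_G$ and $f'=d_E+d^+_G-k$. We have $f\le f'$ because every vertex has at least $2k$ neighbours. The two conditions of that theorem are then dual to each other, so we check only the first.

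Suppose that $R$ violates it. We may assume $f>0$ on $R$, so $\hat R\subseteq L$ by (G1). Let $a$ be the number of adjacent pairs in $R$. Let $m$ be the number of arcs of $D$ entering $R$, and $b$ the number of these whose reverse lies in $G$. The violation says that $a+m-b<k|R|$. The in-degrees of $D$ give $2a+m\ge2k|R|$, so $b>m/2$. In particular $R\ne V$, and $m\ge k$ by \eqref{menger}.

Put $r=\|R\|$, $h=|R\cap V_1|$ and $c=2k+1-r$. By (G3), $\binom r2+1.01kh<k(r+h)$, so $0.01kh<rc/2$. Thus $c\ge1$ and $h<100c$. Let $R'=R\cap K$, and let $m'\le m$ count the arcs of $D$ from $V^*\setminus R'$ to $R'$. These include all arcs counted by $b$. Hence $m'>k/2$, and more than half of these $m'$ arcs have their reverse in $G$.

For a fixed $R'\subseteq K$, this last event has probability $e^{-\Omega(m')}$. The sets with $m'\ge\ell|R'|$ therefore contribute $o(1)$ in total. Consider a set with $k/2<m'<\ell|R'|$, $c\ge1$ and $|R'\cap V_1|<100c$. Some $v\in R'$ has $|I(v)\setminus R'|<\ell$, so $|R'\cap V_1|\ge c-\ell$. Each vertex of $R'\cap V_1$ has at least $c-1$ in-neighbours outside $R'$, so $(c-\ell)(c-1)\le m'=O(k\ell)$. Thus $R'$ is $O(\sqrt{k\ell})$-close. There are $e^{o(k)}$ such sets, and each contributes $e^{-\Omega(k)}$.
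\end{proof}

Fix $G$ with all these properties and their duals, and take $T$ from Claim~\ref{c:flow}. Claims~\ref{c:close} and~\ref{c:special} give (T1) and (T2). For (T3), Claim~\ref{c:column} shows that each $x\in\hat X\cap L$ is entered by at least $0.14k$ single arcs from $\hat Y$. Now (G1) and (G2) give the first assertion. Claim~\ref{c:column} also shows that $w\in X\cap W_0$ forms at most $1.85k$ 2-cycles with $\hat Y\cup S$. Since $0.51\cdot1.85<0.95$, the second assertion follows from (G4) and Claim~\ref{c:close}.
\end{proof}

\begin{lemma}\label{close}
For large $k$, the pair $T,W_0$ of Lemma~\ref{random} satisfies (R1) and (R2).
\end{lemma}

\begin{proof}
Suppose that $T$ does not cross a separation with $\|Y\|<k$. By Lemma~\ref{split}(ii) and (T2), $Y$ contains a vertex of $W_0$. This vertex has an in-neighbour in $D$ outside $\hat Y\cup S$. Together with the dual argument, this proves (R1).

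Let $F$ be as in (R2). We maintain an orientation $T'$ of $D$ with $\delta^0(T')\ge k$ that differs from $T$ only at $W_0$. We also maintain a minimal set $F_0$ of arcs at $W_0$ such that $H=T'+F+F_0$ is $k$-strong. Initially $T'=T$. We show that initially $|F_0|\le6|W_0|$, and that $|F_0|$ can always be decreased by reversing at most two arcs of $T'$. Once $F_0=\emptyset$, (R2) is proved.

Throughout, $T'$ differs from $T$ in $O(k^{2/3})$ arcs, so every witness in $H$ is crossed by at most $k^{3/4}$ arcs of $T$. Call a set $Z$ \textbf{large} if $\|Z\|\ge0.99k$. By (T1), the tail or head of a witness is large as soon as it has two vertices of $V_2$. By Lemma~\ref{split}(ii), witnesses of arcs in $F_0$ have large tail and large head. Moreover:
\begin{equation}\label{three}
\begin{gathered}
\text{if $w\in V_1$ and $d^+_H(w)>k$, then at most three arcs leaving $w$}\\
\text{have a witness with large head.}
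\end{gathered}
\end{equation}
Indeed, take witnesses $\sigma_1,\dots,\sigma_t$ of this kind for distinct arcs. Their heads are disjoint by Lemma~\ref{wit}(iii). By Lemma~\ref{split}(i), each pair has $\hat Y_i\subseteq S_j$ or $\hat Y_j\subseteq S_i$. Each $S_j$ contains at most one $\hat Y_i$, so $\binom t2\le t$. This proves \eqref{three}, which with its dual gives $|F_0|\le6|W_0|$.

Suppose $F_0\ne\emptyset$. By duality let $wy\in F_0$ with $w\in W_0$, and let $\sigma$ be its witness with least head. Then
\begin{equation}\label{rich}
d^+_{T'}(v)>k\ \text{ if } v\in\hat Y,\ vw\in T';\qquad
d^-_{T'}(v)>k\ \text{ if } v\in\hat X,\ wv\in T'.
\end{equation}
The second inequality follows from $\hat Y\to v$ if $\|Y\|\ge k$, and from (T3) otherwise. The first is proved in the same way.

\begin{claim}
We may assume that every witness $\sigma'$ of $yw$ has $Y\cap Y'=\emptyset$.
\end{claim}

\begin{proof}
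Suppose $Y\cap Y'\ne\emptyset$. By Lemmas~\ref{wit}(ii) and~\ref{swap}(iii), $\hat X\subseteq S'$ and some $z\in Y\cap Y'$ has $wz\in D\setminus H$. If $\hat Y'=\{z\}$, then $H$ would not cross $(X'+w,S',Y'-w)$. So $Y'$ is large. By \eqref{rich} and the dual of Lemma~\ref{split}(ii), $X'$ is large too.

Replace $wy$ by $wz$ in $F_0$. As $Y$ was least, $H$ stays $k$-strong. Now $\sigma$ is a witness of $wz$, and $\sigma'$ is still a witness of $yw$. Suppose that $zw$ has a witness $\sigma''$ with $Y\cap Y''\ne\emptyset$. The argument above shows that $X''$ and $Y''$ are large and $\hat X\subseteq S''$. So $S'\setminus S''$ and $S''\setminus S'$ have at most $0.01k$ vertices each. By Lemma~\ref{split}(i), both $\hat X'\cap\hat X''$ and $\hat Y'\cap\hat Y''$ are nonempty. This contradicts Lemma~\ref{wit}(iii). So the claim holds with $z$ in place of $y$.
\end{proof}

The rest of this step does not use the minimality of $Y$ or $F_0$. If $yw$ is not critical and $d^-_{T'}(w)>k$, reverse $yw$ in $T'$ and remove $wy$ from $F_0$. By \eqref{rich} this keeps $\delta^0(T')\ge k$. So assume that $yw$ is critical or $d^-_{T'}(w)=k$.

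Let $Z=\{z:zw\in D\setminus T'\}$, and note that $Z\subseteq X\cup S$. Call $z\in Z\cap X$ \textbf{suitable} if it lies in the tail of every witness of $yw$. It suffices to find a suitable $z$ for which $wz$ is not critical. Indeed, no separation is crossed by both $yw$ and $wz$, so $H+zw-yw-wz$ is then $k$-strong. We can reverse $yw$ and $wz$ in $T'$, which keeps $\delta^0(T')\ge k$ by \eqref{rich}, and remove $wy$ from $F_0$.

A suitable vertex exists. If $yw$ is critical, let $\sigma'$ be its witness with least tail and apply Lemma~\ref{swap}(ii). Otherwise $|Z|\ge k>|S|$. So if $\|Y\|\ge k$, we are done by Lemma~\ref{swap}(i). Assume $\|Y\|<k$.

\emph{Case 1: $yw$ is critical and $Y'$ is large.} Let $z$ be suitable, and suppose that $wz$ has a witness $\sigma''$. By Lemma~\ref{wit}(iii), $Y\cap Y''=\emptyset$. The disjoint sets $\hat Y$ and $\hat Y'\subseteq S$ both dominate $z$, so they miss $X''$. Hence both lie in the middle part of $\sigma\vee\sigma''$. The middle part of $\sigma\wedge\sigma''$ therefore has at most $0.02k$ vertices. Its tail contains $w$ and at most two arcs cross it, contrary to \eqref{menger}.

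\emph{Case 2: $yw$ is not critical, or $\|Y'\|\le1$.} Here $d^-_{T'}(w)\le k+1$, so $|Z|\ge k-1$. By (T3), $|Z\cap X|\ge0.04k$. If $yw$ is critical, then $w$ has at least $k-2$ in-neighbours of $T'$ in $S'$, so $|Z\cap S'|\le1$. Since $\hat Y'\subseteq S$, in either situation all but at most one vertex of $Z\cap X$ are suitable. For these $z$, any witness of $wz$ has large head, by \eqref{rich} and Lemma~\ref{split}(ii). By \eqref{three}, at most three of the arcs $wz$ are critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orient}]
Part (b) follows from Lemmas~\ref{wide}, \ref{random} and~\ref{close}.

For (a) with $k=1$, every edge of the underlying graph lies in a triangle. So this graph has no bridge, and $D$ has a strong orientation by the constructive theorem of Boesch and Tindell \cite{BT}.

Let $k\ge2$. Orient the graph of 2-cycles so that in- and out-degrees differ by at most one at each vertex. This gives an orientation $T$ of $D$ with $\delta^0(T)\ge2k-2\ge k$. Suppose that $T$ does not cross a separation with $\|Y\|<k$. By Lemma~\ref{split}(ii) there is a vertex $y\in\hat Y$. The set $(\hat Y-y)\cup S$ has at most $2k-3$ vertices, so $y$ has an in-neighbour $w\in Y\cap V_1$. But all in-neighbours of $w$ lie in that same set, a contradiction. By duality, Lemma~\ref{wide} applies with $W_0=\emptyset$. Each step of its proof is a connectivity test or a minimum cut computation.
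\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{allk}}

Both theorems follow from Theorem~\ref{orient} and the next result.

\begin{theorem}\label{sparse}
Every $k$-strong oriented split digraph $D$ of order $n$ has spanning $k$-strong subdigraphs with at most
\begin{itemize}
\item[(a)] $kn+k|V_1|+2k^2+93k$ arcs, found in polynomial time;
\item[(b)] $kn+k|V_1|+\frac12k^2+O(k^{9/5})$ arcs.
\end{itemize}
\end{theorem}

Fix such a $D$ and put $N=|V_2|$. If $N<9k$, let $P$ be empty. Otherwise order $V_2$ by increasing out-degree in $D[V_2]$, and let $P$ be the union of $k$ disjoint paths in $D$ from the first $k$ vertices to the last $k$. Choose the paths minimal, so that no arc of $D$ skips forward along one of them. For $G\subseteq D$ put
\[
\cost(G)=|G|+\sum_{v\in V}\max\{0,k-d^+_G(v)\}+\sum_{v\in V}\max\{0,k-d^-_G(v)\}.
\]
The cost does not increase when we add an arc whose tail has out-degree less than $k$, or whose head has in-degree less than $k$. If all in- and out-degrees of $G$ are at most $k$, then
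\begin{equation}\label{cost}
\cost(G)=kn+k|V_1|+(kN-|G|).
\end{equation}

\begin{lemma}\label{augment}
Let $G$ consist of $P$ and some arcs of $D[V_2]$. Let $W^+,W^-\subseteq V_2$. Suppose that every separation with $\|X\|,\|Y\|\ge2$ that $G$ does not cross has $X\cap W^+\ne\emptyset$ and $Y\cap W^-\ne\emptyset$. Then a spanning $k$-strong subdigraph of $D$ with at most $\cost(G)+6|W^+|+6|W^-|+32k$ arcs can be found in polynomial time.
\end{lemma}

\begin{proof}
First let $N<9k$. Add a minimal set $F$ of arcs of $D$ such that $G+F$ is $k$-strong. Charge each arc of $F$ whose tail has out-degree $k$, or whose head has in-degree $k$, to the corresponding term of $\cost(G)$. By Theorem~\ref{mader}, the other arcs of $F$ form a forest. So they can be charged to distinct vertices $v^\pm$ of this forest. At most $2N$ of these come from $V_2$. Each of the others corresponds to an unused term of $\cost(G)$ that equals $k$. Thus $|G+F|\le\cost(G)+18k$.

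Now let $N\ge9k$. Let $C$ be the set of vertices of in-degree less than $4k$ in $D[V_2]$, so that $|C|<8k$. Call a separation \textbf{initial} if $\hat Y\subseteq C$. Let $F^-\subseteq D$ be minimal such that $G+F^-$ crosses all initial separations. If two arcs of $F^-$ enter $z$, then $d^-_{G+F^-}(z)\le k$. This follows from the proof of Lemma~\ref{wit}(iii), applied to two initial separations. The case $X\cap X'=\emptyset$ causes no trouble, since then $S_\wedge\supseteq V_2\setminus C$ still has at least $k$ vertices.

So the in-degree terms of $\cost(G)$ pay for all of $F^-$, except for one arc at some vertices $z$ with $d^-_G(z)\ge k$. Either $z\in C$, or $k=1$ and $z\in V_1$ is the successor on $P$ of a vertex of $C$. There are fewer than $16k$ such vertices. Define $F^+$ dually. Add arcs to $G+F^-+F^+$ until all in- and out-degrees are at least $k$. We obtain $G_1\subseteq D$ with $|G_1|\le\cost(G)+32k$.

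By Lemma~\ref{split}(ii) and the hypothesis, $G_1$ becomes $k$-strong if we add all possible arcs from $W^+$ to $W^-$, whether or not they belong to $D$. By Theorem~\ref{mader}, a minimal such addition has at most $|W^+|+|W^-|$ arcs. It remains to show that, in any $k$-strong $H\supseteq G_1$, an arc $e\notin D$ can be replaced by at most six arcs of $D$. These can then be found by enumeration.

Suppose not. Then for each $J\subseteq D$ with $|J|\le6$, some witness of $e$ is not crossed by $J$. Such witnesses are closed under $\wedge$, so let $\sigma(J)$ be the least one. For $0\le i\le6$ let
\[
\sigma_i=(X_i,S_i,Y_i)=\bigvee_{|J|\le i}\sigma(J),
\]
which is a witness of $e$. No arc $xy\in D$ goes from $X_i$ to $Y_{i+1}$. Indeed, if $x$ is in the tail of $\sigma(J)$, then it is in the tail of $\sigma(J+xy)$, so $y$ is not in the head of $\sigma(J+xy)$.

Some path of $P$ avoids $S_3$. As it does not cross $\sigma_3$, it ends in $X_3$ or starts in $Y_3$. By duality, with the indices reversed, assume that it ends at $a\in X_3$. Then $a$ has out-degree less than $\|X_4\|+k$ in $D[V_2]$. Since $\sigma_6$ is not initial, some vertex of $\hat Y_6$ has at least $4k$ in-neighbours in $V_2$. They lie in $Y_5\cup S_5$, so $\|Y_5\|>3k$. Hence more than $k$ vertices of the tournament $D[\hat Y_5]$ have out-degree at least $k$ in it. As $\hat Y_5\to\hat X_4$, they all have larger out-degree than $a$ in $D[V_2]$. This contradicts the choice of $P$.
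\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}(a)]
Apply Lemma~\ref{kkks} to $D[V_2\setminus V(P)]$ with $(c,s)=(k,0)$, and to $D[V_2\cap V(P)]\setminus P$ with $(c,s)=(k-1,2)$. The two arc sets and $P$ together have at least $kN-2k^2-k$ arcs, and all in- and out-degrees are at most $k$. In each ordering, add forward arcs until all but the last $2k-1$ vertices have $c$ forward out-arcs, and all but the first $2k-1$ have $c$ forward in-arcs. By \eqref{cost}, the resulting $G$ has cost at most $kn+k|V_1|+2k^2+k$.

Let $W^+$ consist of the last $2k-1$ vertices of each ordering and the terminal vertices of $P$. Define $W^-$ dually. Suppose that $G$ does not cross $\sigma$, that $\hat X\ne\emptyset$, and that $X$ misses $W^+$. We argue as in \cite{KKKS}. If $\hat X\not\subseteq V(P)$, then the last vertex of $\hat X\setminus V(P)$ has $k$ out-neighbours in $S$, which is impossible. Otherwise $S$ consists of the $k-1$ forward out-neighbours of the last vertex $x$ of $\hat X$. By minimality, the path of $P$ through $x$ avoids $S$ after $x$. So it ends in $X$, a contradiction. Lemma~\ref{augment} now applies with $|W^\pm|\le5k$.
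\end{proof}

For part (b), let $v_1,\dots,v_N$ be a \textbf{median order} of $D[V_2]$, that is, an ordering with the most forward arcs. For $i<j$, the vertex $v_i$ dominates at least half of $v_{i+1},\dots,v_j$, and at least half of $v_i,\dots,v_{j-1}$ dominate $v_j$. The next lemma adapts \cite[Lemma 2.9]{BM} so that arcs may also be forbidden.

\begin{lemma}\label{median}
Let $s\ge1$ and $j-i\ge1000s$. Let $Z$ be a set of at most $s$ vertices, and let $E_0$ be an arc set with all in- and out-degrees at most $s$. Then $D[\{v_i,\dots,v_j\}]\setminus E_0$ has a $(v_i,v_j)$-path with no internal vertex in $Z$.
\end{lemma}

\begin{proof}
Put $m=j-i$ and $I=\{v_{i+1},\dots,v_{j-1}\}$. In $D\setminus E_0$, let $I^+$ be the set of out-neighbours of $v_i$ in $I\setminus Z$, and $I^-$ the set of in-neighbours of $v_j$ in $I\setminus Z$. Both have at least $m/2-3s$ vertices. Suppose that there is no such path. Then $I^+$ and $I^-$ are disjoint, at most $sm$ arcs go from $I^+$ to $I^-$, and $I$ has at most $6s$ other vertices.

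At least $m/4-3s$ vertices of $I^+$ lie in the first half of $I$, and as many vertices of $I^-$ lie in the second half. Reorder $I$ as $I^-$, then $I^+$, then the rest, keeping the order within each part. This gains at least $(m/4-3s)^2-sm$ forward arcs and loses at most $7sm$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}(b)]
By (a) we may assume that $k$ is large. Put $d=\lceil k^{4/5}\rceil$, $p=k^{-1/4}$ and $\lambda=10^6k$.

We use the following form of the max-flow min-cut theorem. Let $Q,E$ be disjoint arc sets in $D[V_2]$, and let $b$ be an integer function with $b\ge d^+_Q,d^-_Q$. Let $M$ be a largest set with $Q\subseteq M\subseteq Q\cup E$ and $d^+_M,d^-_M\le b$. A minimum cut gives sets $B^+,B^-\subseteq V_2$ with
\[
|M|-|Q|=\sum_{v\in V_2\setminus B^+}(b(v)-d^+_Q(v))+\sum_{v\in V_2\setminus B^-}(b(v)-d^-_Q(v))+e_E(B^+,B^-).
\]
By minimality of the cut, the arcs of $E$ from $B^+$ to $B^-$ have in- and out-degrees at most $b$. With $U=B^+\cap B^-$ and $Z=V_2\setminus(B^+\cup B^-)$, we get
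\begin{equation}\label{cut}
b(V_2)-|M|\le b(U)-b(Z)-e_E(B^+,B^-)+e_Q(V_2\setminus B^+,V_2\setminus B^-).
\end{equation}

First take $Q=\emptyset$ and $E=D[V_2]\setminus P$, with $b=k-d-1$ on $V(P)$ and $b=k-d$ elsewhere. The right side of \eqref{cut} is at most $k|U|-\binom{|U|}2+|U|\le k^2/2+O(k)$. Adding $P$ gives a digraph $M_1$ with in- and out-degrees at most $k-d$. Its out-degrees on $V_2$ sum to at least $(k-d)N-k^2/2-O(k)$, and so do its in-degrees.

Call an arc $v_iv_j\notin M_1$ \textbf{near} if $|i-j|\le4\lambda$, and \textbf{short} if $0<j-i\le\lambda$. Independently for each near arc, colour it blue with probability $p$, and, if it is short, red with probability $p$. Otherwise leave it uncoloured.

\begin{claim}\label{c:colour}
There is a colouring in which each vertex meets $O(pk)$ coloured arcs, and the following statement and its dual hold. If $x'$ is not among the last $\lambda$ vertices and $x\in V_2-x'$, then:
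\begin{itemize}
\item[(C1)] $x'$ has at least $p\lambda/3$ red out-neighbours, and shares at most $2p^2\lambda$ red out-neighbours with $x$;
\item[(C2)] $x'$ has at least $p^2\lambda/3$ red out-neighbours $u$ such that $xu\notin M_1$, and $xu$ is blue or is not a near arc.
\end{itemize}
\end{claim}

\begin{proof}
There are at least $\lambda/2-2k$ short arcs $x'u$ with $xu\notin M_1$. By Chernoff's inequality, each requirement fails with probability $e^{-\Omega(\sqrt k)}$. The requirements involving $x$ follow from the bound on the red degree of $x'$, unless $x$ is within $5\lambda$ places of $x'$ or has an arc of $M_1$ to a short out-neighbour of $x'$. So $O(k^2)$ events are needed for each $x'$. They depend only on arcs within $5\lambda$ places of $x'$. Each event thus shares variables with $O(k^3)$ others, and the Lov\'asz local lemma applies.
\end{proof}

\begin{claim}
There is a set $M_2$ of at least $dN-20kd$ near arcs, with in- and out-degrees at most $d$, that contains every red arc and no blue arc.
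\end{claim}

\begin{proof}
Use \eqref{cut} with $b=d$, with $Q$ the red arcs and $E$ the uncoloured near arcs. This is allowed, since each vertex meets $o(d)$ coloured arcs. Let $E_0$ consist of $M_1$, the coloured arcs, and the arcs of $E$ from $B^+$ to $B^-$. Its in- and out-degrees are at most $2k$.

Cut the order into blocks of $\lambda$ consecutive vertices, the last possibly shorter. A block is \textbf{heavy} if it has at least $100k$ vertices of $Z$, and \textbf{light} otherwise. We first show:
\begin{equation}\label{blocks}
\begin{gathered}
\text{if blocks $i,\dots,j$ are light, $j\ge i+2$, and block $i$ meets $B^+$,}\\
\text{then block $j$ misses $B^-$.}
\end{gathered}
\end{equation}
Suppose this fails with $j\le i+3$. Lemma~\ref{median}, with $s=400k$, gives a path from $B^+$ to $B^-$ inside these blocks that avoids $Z$ and $E_0$. Some arc of this path goes from $B^+$ to $B^-$. That arc lies in $E$, and hence in $E_0$, a contradiction. For $j>i+3$, block $i+2$ misses $B^-$ and is light. So it meets $B^+$, and induction proves \eqref{blocks}.

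Call a block \textbf{mixed} if its union with the next block, if there is one, meets both $B^+$ and $B^-$. By \eqref{blocks}, a maximal run of light blocks has at most three mixed blocks besides its last block. So if $t$ blocks are heavy, then at most $5t+4$ blocks are mixed.

Every vertex of $U$ lies in a mixed block. Each block has at most $4k+1$ vertices of $U$, because they span only arcs of $E_0$. A red arc counted in \eqref{cut} either meets $Z$, or goes from $B^-$ to $B^+$ and so starts in a mixed block. At most $d|Z|/2$ red arcs meet $Z$, and $o(kd)$ start in any one block. The right side of \eqref{cut} is therefore at most
\[
5kd(5t+4)-d|Z|/2\le25kdt+20kd-50kdt\le20kd.\qedhere
\]
\end{proof}

Let $G=M_1\cup M_2$. By \eqref{cost}, $\cost(G)\le kn+k|V_1|+k^2/2+O(k^{9/5})$. Let $W^+$ consist of the last $\lambda$ vertices and the vertices of out-degree less than $k-\sqrt k$ in $G[V_2]$. Define $W^-$ dually. We have $\sum_{v\in V_2}(k-d^+_G(v))=O(k^2)$, and each vertex sends at most one arc of $G$ to $V_1$. Hence $|W^+|=O(k^{3/2})$, and likewise for $W^-$.

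Suppose that $G$ does not cross $\sigma$, that $\|X\|\ge2$, and that $X$ misses $W^+$. Put $q=\lfloor1/(6p)\rfloor$. If $\|X\|\ge q$, then by (C1) the last $q$ vertices of $\hat X$ together have at least $qp\lambda/3-q^2p^2\lambda\ge\lambda/40$ red out-neighbours. At most $q$ of these lie in $X$. If $\|X\|<q$, then by (C2) two vertices of $\hat X$ together have at least $k-\sqrt k+p^2\lambda/3\ge k+q$ out-neighbours in $G[V_2]$. In both cases $|S|\ge k$, a contradiction. The dual argument handles $W^-$, and Lemma~\ref{augment} completes the proof.
\end{proof}

\section{Remarks and open problems}\label{sec:rem}

The semi-degree in Theorem~\ref{main} cannot be lowered, even if much higher connectivity is assumed. The example also appears in \cite{BW}.

\begin{proposition}
For every $k\ge1$ there are arbitrarily large $(2k-1)$-strong split digraphs with no $k$-strong orientation.
\end{proposition}

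\begin{proof}
Join a new vertex by 2-cycles to $2k-1$ vertices of a large complete digraph. The result is $(2k-1)$-strong. In any orientation, the new vertex has in-degree or out-degree less than $k$.
\end{proof}

The next construction combines the features of the examples in \cite{BHY} and \cite{Kang}. It shows that all three main terms of the arc bound are needed at once.

\begin{proposition}
For all $r\ge k\ge1$ and $h\ge0$ there is a $k$-strong oriented split digraph with $\delta^0\ge r$ and $|V_1|=h$, all of whose spanning $k$-strong subdigraphs have at least $kn+kh+\binom k2$ arcs.
\end{proposition}

\begin{proof}
Take $r$-strong tournaments $R_1,R_2$, a tournament $C$ on $k$ vertices, and an independent set $V_1$ of size $h$. Add all arcs from $R_1$ to $C\cup V_1\cup R_2$ and from $C\cup V_1$ to $R_2$. Then reverse $k$ disjoint arcs between $R_1$ and $R_2$. The result is $k$-strong and has $\delta^0\ge r$.

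In a spanning $k$-strong subdigraph, at least $k|V(R_1)|+k|V(R_2)|-k$ arcs have their head in $R_1$ or their tail in $R_2$. At least $2kh$ further arcs meet $V_1$, and at least $2k^2-\binom k2$ further arcs meet $C$. These numbers add up to $kn+kh+\binom k2$.
\end{proof}

Lemma~\ref{wide} holds for every $k\ge2$, so we need $k$ to be large only for the separations that are not wide. We have not estimated $k_0$, and we claim no polynomial algorithm in Theorem~\ref{main}.

\begin{problem}
Does $\delta^0(D)\ge2k$ guarantee a $k$-strong orientation of a $k$-strong split digraph $D$ also when $3\le k<k_0$?
\end{problem}

Bang-Jensen and Jord\'an \cite{BJ10} conjectured that connectivity $2k-1$ suffices for semicomplete digraphs on at least $2k+1$ vertices. For large $k$, Theorem~\ref{orient} comes within one of this. It also remains to determine the lower-order terms of the arc bound.

\begin{problem}
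Does every $k$-strong oriented split digraph have a spanning $k$-strong subdigraph with at most $kn+k|V_1|+\binom k2+O(k)$ arcs?
\end{problem}

\end{document}
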